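\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\allowdisplaybreaks[4]
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Rz}{\mathcal{R}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title[Time periodic solutions to the supercritical QG equation]
{Time periodic solutions to the supercritical quasi-geostrophic equation:
critical forces, unconditional uniqueness and large forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the forced quasi-geostrophic equation on the plane with dissipation
$(-\Delta)^{\alpha/2}$. For every $0<\alpha<1$, we construct a time periodic
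solution when the force satisfies a low frequency condition and is small in the
scaling critical space $L^\infty_t\dot B^{1-2\alpha}_{\infty,\infty}$. The
threshold does not depend on the period. The solution is unique among all bounded
weak solutions, of any size and without spatial decay, and it is asymptotically
stable under large perturbations. For $2/3\le\alpha\le1$ we also construct regular
periodic solutions for forces of size up to $c/(1-\alpha)$. Examples show that the
indices in our assumptions are sharp.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
We are concerned with the forced dissipative quasi-geostrophic equation on the
whole time line:
\begin{equation}\label{QG}
\begin{cases}
\partial_t\theta+\Lambda^\alpha\theta+\nabla\cdot(u\theta)=F,
 &\qquad t\in\R,\ x\in\R^2,\\
u=\Rz^\perp\theta,&\qquad t\in\R,\ x\in\R^2.
\end{cases}
\end{equation}
Here $\theta$ is the temperature, $u$ is the velocity and $F$ is a given force.
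We write $\Lambda=(-\Delta)^{1/2}$, $\Rz=\nabla\Lambda^{-1}$ and
$a^\perp=(-a_2,a_1)$. The equation is invariant under
\begin{equation}\label{scal}
\theta\mapsto\lambda^{\alpha-1}\theta(\lambda^\alpha t,\lambda x),\qquad
F\mapsto\lambda^{2\alpha-1}F(\lambda^\alpha t,\lambda x),
\end{equation}
and the dissipation is called critical if $\alpha=1$ and supercritical if
$0<\alpha<1$. Our aim is to find $T$-periodic solutions for $T$-periodic forces in
the entire supercritical range, and to decide when they are unique.

Let us first review earlier work. For the initial value problem, global weak
solutions were constructed by Resnick \cite{Res}. In the supercritical case,
well-posedness in scaling critical spaces, global for small data, is due to
Chae--Lee \cite{CL}, Miura \cite{Miu}, Chen--Miao--Zhang \cite{CMZ} and
Hmidi--Keraani \cite{HK}; Wang--Zhang \cite{WZ} treated spaces of type
$B^{1-\alpha}_{\infty,q}$. Coti Zelati--Vicol \cite{CZV} proved global regularity
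on the torus without force, for large data and $\alpha$ close to $1$. For the
forced equation, Constantin--Tarfulea--Vicol \cite{CTV} obtained a global
attractor on the torus when $\alpha=1$, and Dai \cite{Dai} obtained small stable
stationary solutions on $\R^2$ when $\alpha\ge1$. Fujii \cite{F2} constructed small
stationary solutions in the critical Sobolev space when $\alpha\le1$.

The supercritical time periodic problem was taken up by Fujii \cite{F1}. He assumes
\begin{equation}\label{Fr}
\frac23<\alpha<1,\qquad \frac{2}{2\alpha-1}<r\le p<\frac4\alpha,\qquad 1\le q<\infty,
\end{equation}
and that $\sup_t\|F(t)\|_{\dot B^0_{r,\infty}}$ is below a threshold which tends
to $0$ as $T\to0$ or $T\to\infty$. Theorem 1.1 of \cite{F1} then asserts that there
is a periodic solution in $BC([0,\infty);B^{1+2/p-\alpha}_{p,q})$, unique among small
ones. As we explain in Remark \ref{r2}, this statement needs an additional
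hypothesis on the low frequencies of $F$.

To state our results, we put $\B^s_{p,q}:=\widetilde L^\infty(\R;\dot B^s_{p,q}(\R^2))$;
this space and the Littlewood--Paley operators $\Delta_j$, $S_j$ are recalled in
Section \ref{s2}. We call $\theta$ a \emph{bounded solution} if
$\theta,u\in L^\infty(\R\times\R^2)$, the first equation of \eqref{QG} holds in the
sense of distributions, $\Delta_ju=\Rz^\perp\Delta_j\theta$ for all $j$, and
$S_j\theta,S_ju\to0$ as distributions when $j\to-\infty$. The last condition
removes the freedom of adding constants and of changing the frame; compare
\cite{AACK}. Solutions in the class of \cite{F1} are bounded solutions. The reader
may take $G=0$ on a first reading of the main theorem.

\begin{thm}\label{t1}
Let $0<\alpha<1$. There are positive constants $\delta$ and $K$, depending only on
$\alpha$, with the following property. Let $F=f+\partial_tG$, where
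\begin{equation}\label{hyp}
\begin{split}
m&:=\|f\|_{\B^{-\alpha}_{\infty,1}}+\|G\|_{\B^0_{\infty,1}}<\infty,\\
\varepsilon&:=\|f\|_{\B^{1-2\alpha}_{\infty,\infty}}
 +\big(m\|G\|_{\B^{2-2\alpha}_{\infty,\infty}}\big)^{1/2}\le\delta.
\end{split}
\end{equation}
\begin{itemize}
\item[(1)] Equation \eqref{QG} has exactly one bounded solution $\theta$. It satisfies
\[
\|\theta\|_{\B^0_{\infty,1}}\le Km,\qquad
\|\theta\|_{\B^{1-\alpha}_{\infty,\infty}}\le K\varepsilon.
\]
If $F$ is $T$-periodic in time, so is $\theta$.
\item[(2)] Let $1\le p,q\le\infty$ and $s\ge0$, and put
\[
\D^s_{p,q}:=\|f\|_{\B^{s-\alpha}_{p,q}}+\|G\|_{\B^s_{p,q}}
 +m\|G\|_{\B^{s+1-\alpha}_{p,q}}.
\]
If $\D^0_{p,\infty}$ and $\D^s_{p,q}$ are finite, then $\theta\in\B^s_{p,q}$.
Moreover $\|\theta\|_{\B^s_{p,q}}\le K\D^s_{p,q}$ if $s\le3$, and
$\theta-G\in BC(\R;\dot B^s_{p,q})$ if $q<\infty$.
\item[(3)] Let $\theta+w$, with velocity $u+\Rz^\perp w$, solve \eqref{QG} for $t>0$
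in the sense of distributions, where
\[
w\in C_{\rm weak}([0,\infty);L^2)\cap L^3_{\rm loc}([0,\infty);L^3),\qquad
w(0)\in\dot H^{-1/2}.
\]
Then $\|w(t)\|_{\dot H^{-1/2}}$ is non-increasing and tends to $0$ as $t\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}\label{r1}
\leavevmode
\begin{itemize}
\item[(1)] Condition \eqref{hyp} is invariant under \eqref{scal} for dyadic
$\lambda$, and it does not involve $T$. For $G=0$, smallness is required only in
$\B^{1-2\alpha}_{\infty,\infty}$, which contains every critical space
$\B^{1+2/p-2\alpha}_{p,q}$. Part (2) covers the critical exponent $s=1+2/p-\alpha$
for all $1\le p,q\le\infty$, and none of the norms in (2) or (3) has to be small.
Taking $p=q=2$ gives stationary solutions in $H^{2-\alpha}$, the setting of \cite{F2}.
\item[(2)] Uniqueness is not restricted to small, continuous, decaying or periodic
solutions. For $F=0$ it is a Liouville theorem. Some restriction of the class is
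needed, since for $F=0$ there are nonzero stationary weak solutions of negative
regularity \cite{CKL}.
\item[(3)] Let $F(t,x)=g(t/T,x)$, where $g\in C(\R;\mathscr S(\R^2))$ is
$1$-periodic with zero time mean. With $f=0$ and $G=\int_0^tF\,d\tau$ we have
$\varepsilon\le C(g)T$. Thus $g$ may be arbitrarily large if the period is short.
\end{itemize}
\end{rem}

Our second result allows large forces without any oscillation.

\begin{thm}\label{t2}
There is an absolute constant $c_0>0$ with the following property. Let
$2/3\le\alpha\le1$ and $T>0$, and let $F$ be $T$-periodic with
\[
A:=\|F\|_{L^\infty(\R;L^1)}+\|F\|_{L^\infty(\R;L^\infty)}<\infty,\qquad
(1-\alpha)A\le c_0.
\]
Then \eqref{QG} has a $T$-periodic bounded solution
$\theta\in L^\infty(\R;L^4\cap C^\beta)$ for some $\beta>1-\alpha$. If all spatial
derivatives of $F$ are bounded, so are those of $\theta$.
\end{thm}

Hence every smooth periodic force with $A<\infty$ has a spatially smooth periodic
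response for $\alpha=1$ and for an interval of supercritical exponents. We do not
claim uniqueness here, nor regularity for arbitrary forces at a fixed $\alpha<1$.
The third result shows that the indices in \eqref{hyp} cannot be changed.

\begin{thm}\label{t3}
Let $0<\alpha<1$.
\begin{itemize}
\item[(1)] There is a smooth time independent $F$, belonging to
$\dot B^{1-2\alpha}_{\infty,\infty}\cap\dot B^{-\alpha}_{\infty,q}\cap L^r$ for all
$q>1$ and $r>2/\alpha$, such that \eqref{QG} with force $cF$ has no bounded
solution for any $c\ne0$.
\item[(2)] For every $s\ne1-2\alpha$ and $\eta>0$ there is a smooth time independent
$F\in\dot B^{-\alpha}_{\infty,1}$ with $\|F\|_{\dot B^s_{\infty,\infty}}<\eta$ for
which \eqref{QG} has two distinct smooth stationary bounded solutions, both of
norm less than $\eta$ in $\dot B^{s+\alpha}_{\infty,\infty}$.
\end{itemize}
\end{thm}

\begin{rem}\label{r2}
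Since $L^r\subset\dot B^0_{r,\infty}$ and $2/(2\alpha-1)>2/\alpha$, Theorem
\ref{t3}(1) is a counterexample to \cite[Theorem 1.1]{F1} as stated in the arXiv
version. The sum $\sum_j\int_0^T2^{\beta j}e^{-\lambda2^{\alpha j}\tau}d\tau$ is
finite only for $\beta>0$, whereas the proof of \cite[Lemma 3.1]{F1} uses it with
$\beta=2/r-2/p-\alpha<0$.

Theorem \ref{t1} contains a corrected statement. Assume \eqref{Fr} with $r<p$, let
$\overline F$ be the time mean of $F$, and put
\[
f=(1-S_0)F+S_0\overline F,\qquad G=\int_0^tS_0(F-\overline F)\,d\tau.
\]
By Bernstein's inequality, $\varepsilon$, $\D^0_{p,1}$ and $\D^{1+2/p-\alpha}_{p,q}$
are small when
$\sup_t\|F(t)\|_{\dot B^0_{r,\infty}}+\|S_0\overline F\|_{\dot B^{-\alpha}_{p,1}}$
is small in terms of $T$ and the exponents. The conclusion of \cite{F1} then holds,
with unconditional uniqueness. For $r=p$ it suffices to assume also that
$S_0F\in\B^0_{p,1}$.
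\end{rem}

We now describe the proofs. It was pointed out in \cite{F1} that the natural
iteration on the whole time line is hard to carry out, because a periodic
transport-diffusion problem has to be solved at each step. We solve this problem
for bounded drifts that are small in $\dot C^{1-\alpha}$. Each dyadic block is
damped, by the frequency localized maximum principle of Wang--Zhang \cite{WZ} and
Li \cite{Li}, and the blocks are weakly coupled. The iteration then contracts in a
space of negative order. Higher regularity follows as in Constantin--Wu \cite{CW}.

The main new step is the uniqueness. We use the $\dot H^{-1/2}$ energy and the
commutator structure of the nonlinearity, which go back to Resnick \cite{Res} and
Marchand \cite{Mar}; see \cite{IV} for the role of $L^3$. Since this energy is
infinite for bounded solutions, we localize it with band-limited weights. The
errors can be absorbed precisely because $\alpha<1$: at large scales the
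dissipation dominates the transport, so the low frequencies of the difference of
two solutions are controlled by its high frequencies.

Theorem \ref{t2} adapts the nonlocal maximum principles of \cite{KNV,Kis,CZV} to
periodic solutions. As there is no initial time, we run a continuity argument in
a parameter of the modulus of continuity. Theorem \ref{t3}(2) combines the
continued fractions of Meshalkin--Sinai \cite{MS} (see \cite{FS} for the
quasi-geostrophic case) with Golovkin's device \cite{Gol} of absorbing a quadratic
term into the force.

Section \ref{s2} fixes the notation and collects the basic estimates. The three
theorems are proved in Section \ref{s3}. The letters $C$ and $c$ stand for positive
constants that may change from line to line, and $[A,B]=AB-BA$.

\section{Preliminaries}\label{s2}
Fix a radial $\varphi_0\in\mathscr S(\R^2)$ such that $\widehat{\varphi_0}\ge0$ is
supported in $\{1/2\le|\xi|\le2\}$ and the functions
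$\widehat{\varphi_j}=\widehat{\varphi_0}(2^{-j}\cdot)$, $j\in\mathbb Z$, sum to $1$
for $\xi\ne0$. Let $\Delta_jg=\varphi_j*g$, and let $S_j$ be the multiplier with
symbol $1-\sum_{k>j}\widehat{\varphi_k}$. This symbol equals $1$ for $|\xi|\le2^j$
and $0$ for $|\xi|\ge2^{j+1}$. The \emph{spectrum} of a function is the support of
its Fourier transform in $x$. We set
\[
\|g\|_{\dot B^s_{p,q}}=\big\|\{2^{sj}\|\Delta_jg\|_{L^p}\}_j\big\|_{l^q},\qquad
\|g\|_{\B^s_{p,q}}=\big\|\{2^{sj}\|\Delta_jg\|_{L^\infty(\R;L^p)}\}_j\big\|_{l^q}.
\]
Elements of $\B^s_{\infty,1}$ with $s\le0$ are identified with the sums of their
Littlewood--Paley series. In particular, $g$ and $\Rz g$ are bounded if
$g\in\B^0_{\infty,1}$. For $0<\beta<1$, $[g]_\beta$ is the H\"older seminorm in $x$,
with the essential supremum over $t$ if $g$ depends on time. When $\alpha<1$ we put
\[
\sigma:=\frac{1-\alpha}2\in\Big(0,\frac12\Big).
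\]

We use Bernstein's inequalities and the following standard facts \cite{BCD}. For
bounded $g$, the seminorm $[g]_\beta$ is equivalent to
$\|g\|_{\dot B^\beta_{\infty,\infty}}$; if it is finite, multiplication by $g$ is
bounded on $H^s$ for $|s|<\beta$. If $s=(1-\tau)s_0+\tau s_1$ with $s_0\ne s_1$ and
$0<\tau<1$, then
\begin{equation}\label{int}
\|g\|_{\B^s_{p,1}}\le C\|g\|_{\B^{s_0}_{p,\infty}}^{1-\tau}\|g\|_{\B^{s_1}_{p,\infty}}^{\tau}.
\end{equation}
Also, $\|e^{-t\Lambda^\alpha}\phi\|_{L^1}\le Ce^{-ct}$ if $\phi\in\mathscr S$ has its
spectrum in an annulus \cite{HK}.

We begin with the damping of a dyadic block. The splitting of the kernel in the
proof follows the idea of \cite{Li}.

\begin{lemm}\label{l1}
Let $0<\alpha\le1$, $\nu\ge0$, $1\le p\le\infty$ and $I=(-\infty,t_1)$ with
$t_1\le\infty$. Let $b$ be bounded and divergence free. Suppose that
$g,h\in L^\infty(I;L^p)$, that $g$ has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and that
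\[
\partial_tg+\Lambda^\alpha g-\nu\Delta g+b\cdot\nabla g=h.
\]
Then $\|g\|_{L^\infty(I;L^p)}\le C(\alpha)2^{-\alpha j}\|h\|_{L^\infty(I;L^p)}$.
\end{lemm}
\begin{proof}
By scaling we may take $j=0$. The function $g$ is smooth in $x$ and Lipschitz in
$t$. We have $\Lambda^\alpha g(x)={\rm p.v.}\int(g(x)-g(x-y))k(y)\,dy$ with
$k(y)=c_\alpha|y|^{-2-\alpha}$. The kernel $\eta$ of $S_{-3}$ is a radial Schwartz
function with $\int\eta=1$ and $\eta*g=0$. Choose $\kappa>0$ with
$\kappa|\eta|\le k$. Then $\Lambda^\alpha g=\kappa g+\mathcal Lg$, where $\mathcal L$
is given by the same formula with the even kernel $k-\kappa\eta\in[0,2k]$. Hence,
for convex $\Phi$,
\begin{equation}\label{cvx}
(\partial_t+b\cdot\nabla+\mathcal L-\nu\Delta)\Phi(g)\le\Phi'(g)(h-\kappa g).
\end{equation}
If $p<\infty$, we take $\Phi(g)=|g|^p$ and integrate in $x$. This gives
$\frac d{dt}\|g\|_{L^p}+\kappa\|g\|_{L^p}\le\|h\|_{L^p}$, and the claim follows by
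integration from $-\infty$.

If $p=\infty$, we take $\Phi(g)=(\pm g-\kappa^{-1}\|h\|_{L^\infty})_+^2$, so that the
right side of \eqref{cvx} is at most $-2\kappa\Phi(g)$. For $0<\mu<1$, the weight
$\rho=(1+|\mu x|^2)^{-1-\alpha/2}$ satisfies
$|\nabla\rho|+|\Delta\rho|+|\mathcal L\rho|\le C\mu^\alpha\rho$. For the last term,
use Taylor's formula when $|\mu y|\le(1+|\mu x|)/2$ and the integrability of $\rho$
otherwise. Thus $Y(t)=\int\Phi(g)\rho\,dx$ satisfies $Y'\le-\kappa Y$ for small
$\mu$. Since $Y$ is bounded on $I$, it vanishes.
\end{proof}

Next we estimate the commutator
$\Cm_j(b,g):=b\cdot\nabla\Delta_jg-\Delta_j\nabla\cdot(bg)$.

\begin{lemm}\label{l2}
Let $0<\beta<1$ and $1\le p\le\infty$. Let $b$ and $g$ be bounded, with
$\nabla\cdot b=0$ and $[b]_\beta<\infty$. With constants independent of $p$,
\begin{equation}\label{c1}
\|\Cm_j(b,g)\|_{L^p}\le C2^{(1-\beta)j}[b]_\beta
\sum_k\min\{2^{k-j},2^{-\beta(k-j)}\}\|\Delta_kg\|_{L^p}.
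\end{equation}
If $g\in\dot B^0_{\infty,1}$ and $b=\Rz^\perp g$, then
\begin{equation}\label{c2}
\|\Cm_j(b,g)\|_{L^p}\le C2^{(1-\beta)j}\|g\|_{\dot B^\beta_{\infty,\infty}}
\sum_{k\ge j-4}2^{-\beta(k-j)}\|\Delta_kg\|_{L^p}.
\end{equation}
Finally, if $0<\alpha<1$, $v,g\in\dot B^0_{\infty,1}$ and $\nabla\cdot v=0$, then
\begin{equation}\label{c3}
\|\nabla\cdot(vg)\|_{\dot B^{-\sigma-\alpha}_{\infty,\infty}}
\le C\|v\|_{\dot B^{-\sigma}_{\infty,\infty}}\|g\|_{\dot B^{1-\alpha}_{\infty,\infty}}.
\end{equation}
\end{lemm}
\begin{proof}
Write $g_k=\Delta_kg$. For $k\le j+3$ we use
\[
\Cm_j(b,g_k)(x)=\int\varphi_j(y)(b(x)-b(x-y))\cdot\nabla g_k(x-y)\,dy,
\]
whose $L^p$ norm is at most $C2^{-\beta j}[b]_\beta2^k\|g_k\|_{L^p}$. For
$k\ge j+4$ we have $\Cm_j(b,g_k)=-\Delta_j\nabla\cdot((b-S_{k-4}b)g_k)$, whose norm is
at most $C2^j2^{-\beta k}[b]_\beta\|g_k\|_{L^p}$. The same two formulas show that the
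contributions of $S_{-n}g$ and $g-S_ng$ tend to $0$ uniformly as $n\to\infty$.
This proves \eqref{c1}.

For \eqref{c2}, we treat the terms $k\ge j-4$ as before and use
\[
\Cm_j(b,S_{j-5}g)=-\sum_{|k-j|\le2}\Delta_j(\Delta_kb\cdot\nabla S_{j-5}g),\qquad
\|\nabla S_{j-5}g\|_{L^\infty}\le C2^{(1-\beta)j}\|g\|_{\dot B^\beta_{\infty,\infty}}.
\]
For \eqref{c3}, we write
\[
\Delta_j\nabla\cdot(vg)=\sum_{|k-j|\le2}\Delta_j(\Delta_kv\cdot\nabla S_{j-5}g)
+\sum_{k\ge j-4}\Delta_j\nabla\cdot(g_kS_{k+7}v).
\]
This is bounded by the product of the two norms times
$C2^{(\sigma+\alpha)j}+C2^j\sum_{k\ge j-4}2^{-\sigma k}$, and $1-\sigma=\sigma+\alpha$.
\end{proof}

The next lemma controls the transport term in the $\dot H^{-1/2}$ energy.

\begin{lemm}\label{l3}
Let $0<\alpha<1$. There is $C_0=C_0(\alpha)$ such that
\[
\Big|\int_{\R^2}g\,b\cdot\Rz g\,dx\Big|\le C_0[b]_{1-\alpha}\|g\|_{\dot H^{-\sigma}}^2
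\]
for every bounded divergence free $b$ and every $g\in L^2\cap\dot H^{-\sigma}$.
\end{lemm}
\begin{proof}
By approximation, we may assume that $b$ is smooth with bounded derivatives and
that $\psi=\Lambda^{-1}g\in\mathscr S$. The bilinear form of $\Lambda$ and an
integration by parts give
\begin{align*}
\int\Lambda\psi\;b\cdot\nabla\psi\,dx
&=\frac1{8\pi}\iint\frac{(b(x)\cdot\nabla_x+b(y)\cdot\nabla_y)(\psi(x)-\psi(y))^2}{|x-y|^3}\,dxdy\\
&=\frac3{8\pi}\iint\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^5}(\psi(x)-\psi(y))^2\,dxdy.
\end{align*}
The boundary term on $|x-y|=r$ is $O(r)$ and so does not contribute. The last
integral is bounded by $[b]_{1-\alpha}\iint(\psi(x)-\psi(y))^2|x-y|^{-3-\alpha}dxdy$,
which is a multiple of
$[b]_{1-\alpha}\|\psi\|_{\dot H^{(1+\alpha)/2}}^2=[b]_{1-\alpha}\|g\|_{\dot H^{-\sigma}}^2$.
\end{proof}

We close this section with an elementary fact on sequences.

\begin{lemm}\label{l4}
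Let $a,d,\gamma$ be nonnegative sequences on $\mathbb Z$. Suppose that $a$ is
bounded, $\sum_j\gamma_j\le1/2$ and $a\le d+\gamma*a$. Then
$a\le\sum_{n\ge0}\gamma^{*n}*d$. If also $\sum_j2^{sj}\gamma_j\le1/2$, then
$\|\{2^{sj}a_j\}\|_{l^q}\le2\|\{2^{sj}d_j\}\|_{l^q}$ for $1\le q\le\infty$.
\end{lemm}
\begin{proof}
Iterate the inequality, note that $\|\gamma^{*n}*a\|_{l^\infty}\to0$, and apply
Young's inequality.
\end{proof}

\section{Proof of Main Results}\label{s3}
Until the end of the proof of Theorem \ref{t1} we assume $0<\alpha<1$. We start
with the linear problem
\begin{equation}\label{lin}
\partial_tz+\Lambda^\alpha z-\nu\Delta z+\nabla\cdot(bz)=h.
\end{equation}

\begin{lemm}\label{l5}
There are $\delta_0$ and $C$, depending only on $\alpha$, such that the following
holds if $b$ is bounded and divergence free with $[b]_{1-\alpha}\le\delta_0$.
Consider the estimate
\begin{equation}\label{linest}
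\|z\|_{\B^s_{p,q}}\le C\|h\|_{\B^{s-\alpha}_{p,q}},\qquad
-\sigma\le s\le1-\alpha,\quad 1\le p,q\le\infty.
\end{equation}
\begin{itemize}
\item[(1)] If $\nu\ge0$, $I=(-\infty,t_1)$ and $z\in L^\infty(I;L^p\cap L^\infty)$
solves \eqref{lin}, then \eqref{linest} holds with the time norms taken over $I$.
\item[(2)] If $\nu=0$ and $h\in\B^{-\alpha}_{\infty,1}$, then \eqref{lin} has a unique
solution $z\in\B^0_{\infty,1}$. It satisfies \eqref{linest} for all the indicated $s,p,q$.
\end{itemize}
\end{lemm}
\begin{proof}
(1) The block $z_j=\Delta_jz$ solves
\[
\partial_tz_j+\Lambda^\alpha z_j-\nu\Delta z_j+b\cdot\nabla z_j=\Delta_jh+\Cm_j(b,z).
\]
By Lemma \ref{l1} and \eqref{c1}, the bounded sequence $a_j=\|z_j\|_{L^\infty(I;L^p)}$ satisfies
\[
a_j\le C2^{-\alpha j}\|\Delta_jh\|_{L^\infty(I;L^p)}
+C\delta_0\sum_k\min\{2^{k-j},2^{-2\sigma(k-j)}\}a_k.
\]
The sums $\sum_i2^{-si}\min\{2^i,2^{-2\sigma i}\}$ are bounded uniformly for
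$-\sigma\le s\le2\sigma$. Hence Lemma \ref{l4} applies if $\delta_0$ is small.

(2) Uniqueness follows from (1). Let $h_n=1_{\{t>-n\}}(S_n-S_{-n})h$ and $\nu=1/n$.
Since $\|\nabla e^{-t(\Lambda^\alpha-\nu\Delta)}\|_{L^p\to L^p}\le C(\nu t)^{-1/2}$,
Duhamel's formula gives a solution $z^n$ of \eqref{lin} with force $h_n$ that
vanishes for $t\le-n$. On every half line $(-\infty,t_1)$ it is bounded in
$L^\infty$, and also in $L^p$ if the right side of \eqref{linest} is finite. So (1)
applies to $z^n$ for every $t_1$.

As $k\to-\infty$, the equation gives $\partial_tS_kz^n=O(2^{\alpha k})$ on bounded
time intervals. Hence $S_kz^n\to0$ and $z^n=\sum_j\Delta_jz^n$. By the first
assertion of Lemma \ref{l4}, the numbers $\|\Delta_jz^n\|_{L^\infty}$ are dominated
by a summable sequence independent of $n$. A subsequence of $z^n$ therefore
converges weakly-$*$ in $L^\infty$ to some $z\in\B^0_{\infty,1}$. This limit solves
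\eqref{lin} with $\nu=0$, and \eqref{linest} follows by lower semicontinuity.
\end{proof}

\begin{lemm}\label{l6}
If \eqref{hyp} holds with $\delta$ small, then \eqref{QG} has a solution satisfying
the two bounds in Theorem \ref{t1}(1).
\end{lemm}
\begin{proof}
We may assume $m>0$. For $b$ as in Lemma \ref{l5}, put
$h(b)=f-\Lambda^\alpha G-\nabla\cdot(bG)$. Since
$\Delta_j\nabla\cdot(bG)=b\cdot\nabla\Delta_jG-\Cm_j(b,G)$, \eqref{c1} gives
\begin{equation}\label{hb}
\|h(b)\|_{\B^{s-\alpha}_{p,q}}\le C\big(\|f\|_{\B^{s-\alpha}_{p,q}}+\|G\|_{\B^s_{p,q}}
+\|b\|_{L^\infty}\|G\|_{\B^{s+1-\alpha}_{p,q}}\big)
\end{equation}
for $0\le s\le1-\alpha$. Note also that
$\|G\|_{\B^{1-\alpha}_{\infty,1}}\le C\varepsilon$ by \eqref{int}.

Let $\theta^{(0)}=0$. Given $\theta^{(n)}$, let $u^{(n)}=\Rz^\perp\theta^{(n)}$ and
$\theta^{(n+1)}=G+z$, where $z$ is given by Lemma \ref{l5}(2) with $b=u^{(n)}$ and
$h=h(u^{(n)})$. Then
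\[
\partial_t\theta^{(n+1)}+\Lambda^\alpha\theta^{(n+1)}+\nabla\cdot(u^{(n)}\theta^{(n+1)})=F.
\]
Put $P_n=\|\theta^{(n)}\|_{\B^0_{\infty,1}}$ and
$Q_n=\|\theta^{(n)}\|_{\B^{1-\alpha}_{\infty,\infty}}$. As long as $Q_n$ is small
enough to ensure $[u^{(n)}]_{1-\alpha}\le\delta_0$, \eqref{linest} and \eqref{hb} yield
\[
P_{n+1}\le C_1(m+\varepsilon P_n),\qquad
Q_{n+1}\le C_1(\varepsilon+\varepsilon^2P_n/m)
\]
with $C_1=C_1(\alpha)$. For small $\delta$, induction shows that the sequence is well
defined, with $P_n\le2C_1m$ and $Q_n\le2C_1\varepsilon$.

For $n\ge1$, the difference $w^{(n)}=\theta^{(n+1)}-\theta^{(n)}$ solves
\[
\partial_tw^{(n)}+\Lambda^\alpha w^{(n)}+\nabla\cdot(u^{(n)}w^{(n)})
=-\nabla\cdot\big(\theta^{(n)}(u^{(n)}-u^{(n-1)})\big).
\]
The product $\theta^{(1)}u^{(1)}$ is bounded and H\"older continuous of order
$2\sigma$, so it lies in $\B^\sigma_{\infty,\infty}$. Hence
$w^{(1)}\in\B^{-\sigma}_{\infty,\infty}$ by Lemma \ref{l5}(1). For $n\ge2$, the same
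lemma and \eqref{c3} give
\[
\|w^{(n)}\|_{\B^{-\sigma}_{\infty,\infty}}
\le C\varepsilon\|w^{(n-1)}\|_{\B^{-\sigma}_{\infty,\infty}}
\le\tfrac12\|w^{(n-1)}\|_{\B^{-\sigma}_{\infty,\infty}}.
\]
By \eqref{int} and the bound on $Q_n$, the series $\sum_nw^{(n)}$ converges in
$\B^0_{\infty,1}$. Thus $\theta^{(n)}$ and $u^{(n)}$ converge uniformly, and the limit
is the desired solution.
\end{proof}

We turn to the unconditional uniqueness.

\begin{lemm}\label{l7}
Let $\theta\in\B^0_{\infty,1}\cap\B^{1-\alpha}_{\infty,\infty}$ solve \eqref{QG}, and
suppose that $C_0[u]_{1-\alpha}\le1/2$. Then every bounded solution
$\widetilde\theta$ with the same force equals $\theta$.
\end{lemm}
\begin{proof}
The bounded functions $w=\widetilde\theta-\theta$ and $v=\widetilde u-u$ satisfy
\begin{equation}\label{diff}
\partial_tw+\Lambda^\alpha w+\nabla\cdot J=0,\qquad J=uw+\theta v+wv.
\end{equation}
We use two small parameters, $\lambda=2^l\le1$ and $0<\mu\le\lambda/8$. In this proof
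$C$ may depend on the two solutions but not on $\lambda$ or $\mu$, while $C_\lambda$
may also depend on $\lambda$.

\smallskip\noindent\emph{Step 1. Localized norms.}
Let $\mathcal A$ be the set of real $\chi\in\mathscr S(\R\times\R^2)$ with
$\|\chi\|_{L^2}\le1$ whose space-time Fourier transform is supported in the ball of
radius $\mu$ about the origin. Put
\[
\|g\|_s=\|g\|_{L^2(\R;H^s)},\qquad N_s(g)=\sup_{\chi\in\mathcal A}\|\chi g\|_s.
\]
If $g$ is bounded and $s\le0$, then $N_s(g)<\infty$, and $N_s(g)=0$ only if $g=0$.
The set $\mathcal A$ is translation invariant. By Plancherel's theorem it contains,
along with $\chi$, the functions $\mu^{-1}\partial\chi$ for each first derivative
$\partial$, and $(\mu|y|)^{-1}(\chi(\cdot+y)-\chi)$. Minkowski's inequality therefore gives
\begin{equation}\label{N}
\begin{gathered}
N_s(k*g)\le\|k\|_{L^1}N_s(g),\qquad \|(\partial\chi)g\|_s\le\mu N_s(g),\\
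\|\chi(k*g)-k*(\chi g)\|_s\le\mu\big\||y|k\big\|_{L^1}N_s(g).
\end{gathered}
\end{equation}
The convolutions are in $x$; the first inequality also holds for convolutions in
$(t,x)$. Multiplication by $\chi$ enlarges the spectrum by at most $\mu$. In
particular, $N_0(\Delta_jg)\le C2^{\sigma j}N_{-\sigma}(g)$ for $j\ge0$.

\smallskip\noindent\emph{Step 2. The quadratic term.}
We claim that
\begin{equation}\label{null}
N_{-1/2}(wv)+N_{-1/2}(J)\le CZ,\qquad Z:=N_{-\sigma}(w)+N_{-\sigma}(v).
\end{equation}
Multiplication by $u$ or $\theta$ is bounded on $H^{-\sigma}$, so only $wv$ has to be
considered. With $w_j=\Delta_jw$ and $v_j=\Delta_jv$, we have
$wv=S_0w\,S_0v+\sum_{j\ge1}(I_j+I_j')$, where
\[
I_j=w_jS_{j-3}v+v_jS_{j-3}w,\qquad
I_j'=w_jv_j+\sum_{i=j-2}^{j-1}(w_jv_i+w_iv_j).
\]
The partial sums converge boundedly almost everywhere. Clearly
$N_0(S_0w\,S_0v)\le CZ$. The spectrum of $\chi I_j$ lies in $\{|\xi|\ge2^{j-3}\}$, so
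\[
N_{-1/2}(I_j)\le C2^{-j/2}(N_0(w_j)+N_0(v_j))\le C2^{(\sigma-1/2)j}Z.
\]
Let $k_j$ be the kernel of $\Rz^\perp(S_{j+3}-S_{j-4})$. It is odd, and $v_i=k_j*w_i$
for $j-2\le i\le j$. For such $i$, suppressing $t$, we obtain
\[
(w_jv_i+w_iv_j)(x)=\int k_j(y)\big(H_y(x)-H_y(x+y)\big)dy,\qquad
H_y(x)=w_j(x)w_i(x-y).
\]
Now
\[
\chi\big(H_y-H_y(\cdot+y)\big)
=\big(\chi H_y-(\chi H_y)(\cdot+y)\big)+\big(\chi(\cdot+y)-\chi\big)H_y(\cdot+y).
\]
Both terms on the right have $\|\cdot\|_{-1/2}$ norm at most $C|y|^{1/2}N_0(H_y)$.
For the first this follows from $|e^{iy\cdot\xi}-1|\le2|y|^{1/2}|\xi|^{1/2}$, and for
the second from $\min\{2,\mu|y|\}\le2|y|^{1/2}$. Since
$N_0(H_y)\le CN_0(w_j)\le C2^{\sigma j}Z$ and $\int|y|^{1/2}|k_j|\,dy=C2^{-j/2}$, we get
$N_{-1/2}(I_j')\le C2^{(\sigma-1/2)j}Z$. As $\sigma<1/2$, summation proves \eqref{null}.

\smallskip\noindent\emph{Step 3. Low frequencies and commutators.}
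Put
\[
w^\sharp=w-S_lw,\qquad N=N_{-\sigma}(w^\sharp),\qquad Y=N_{-1/2}(J).
\]
Since $w_j$ is bounded on the whole time line, \eqref{diff} gives
\[
w_j(t)=-\int_0^\infty e^{-\tau\Lambda^\alpha}\Delta_j\nabla\cdot J(t-\tau)\,d\tau.
\]
Thus $w_j$ and $v_j$ are space-time convolutions of $J$ with kernels of $L^1$ norm
$C2^{(1-\alpha)j}$. We sum over $j\le l$, using $S_jw,S_jv\to0$ as $j\to-\infty$.
On functions with spectrum in $\{|\xi|\le2\}$ the norms $N_s$ are equivalent, so
\begin{equation}\label{low}
N_{1/2}(S_lw)+N_{1/2}(S_lv)\le C\lambda^{2\sigma}Y.
\end{equation}

For $\chi\in\mathcal A$, let $W=\chi w^\sharp$ and $B=\chi v-\Rz^\perp W$. The spectrum
of $W$ lies in $\{|\xi|\ge\lambda/2\}$. Hence
\[
B=\chi S_lv+\sum_{j\ge l-1}[\chi,\Rz^\perp\Delta_j]w^\sharp,\qquad
[\chi,\Lambda^\alpha]w^\sharp=\sum_{j\ge l-1}[\chi,\Lambda^\alpha\Delta_j]w^\sharp.
\]
The $j$th terms have spectrum in $\{|\xi|\le2^{j+2}\}$. By \eqref{N}, their
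$\|\cdot\|_{-\sigma}$ norms are at most $C\mu2^{-j}N$ and $C\mu2^{(\alpha-1)j}N$,
respectively. Since $\sigma+1/2<1$ and $\alpha<1$, it follows that
\begin{equation}\label{B}
\|B\|_{1/2}\le C\lambda^{2\sigma}Y+C_\lambda\mu N,\qquad
\|[\chi,\Lambda^\alpha]w^\sharp\|_{-\sigma}\le C_\lambda\mu N.
\end{equation}
As $\chi v=\Rz^\perp W+B$, \eqref{low} and \eqref{B} give
$Z\le(2+C_\lambda\mu)N+C\lambda^{2\sigma}Y$. From now on $\lambda$ is small and
$C_\lambda\mu\le1$. Then \eqref{null} yields
\begin{equation}\label{Y}
Y+N_{-1/2}(wv)\le CN.
\end{equation}
Below, $\eta$ denotes any quantity of the form $C\lambda^\sigma+C_\lambda\mu$. Thus
$\|B\|_{1/2}+\|\chi S_lw\|_{1/2}\le\eta N$.

\smallskip\noindent\emph{Step 4. The energy estimate.}
Applying $\chi(1-S_l)$ to \eqref{diff}, we find
\begin{gather*}
\partial_tW+\Lambda^\alpha W+\nabla\cdot(\chi J-\chi S_lJ)=E,\\
E=(\partial_t\chi)w^\sharp-[\chi,\Lambda^\alpha]w^\sharp+\nabla\chi\cdot(J-S_lJ).
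\end{gather*}
By \eqref{N}, \eqref{B} and \eqref{Y}, $\|E\|_{-1/2}\le C_\lambda\mu N$. We have
$\Lambda^{-1}W\in L^2(\R;H^1)$ and $\partial_tW\in L^2(\R;H^{-1})$. So we may test
with $\Lambda^{-1}W$ over $\R\times\R^2$, and the time derivative contributes
nothing. With $X=\|W\|_{L^2(\R;\dot H^{-\sigma})}$, this gives
\[
X^2=\langle\chi J,\Rz W\rangle-\langle\chi S_lJ,\Rz W\rangle+\langle E,\Lambda^{-1}W\rangle.
\]
The spectrum of $\chi S_lJ$ lies in $\{|\xi|\le3\lambda\}$, and
$\|\Lambda^{-1}W\|_{1/2}\le C_\lambda X$. Hence the last two terms are bounded by
$C\lambda^\sigma YX+C_\lambda\mu NX\le\eta NX$. For the first term we write
\[
\chi J=uW+\widetilde\theta\,\Rz^\perp W+(u\chi S_lw+\theta B)+wB.
\]
Lemma \ref{l3} gives $|\langle uW,\Rz W\rangle|\le X^2/2$, and
$\Rz^\perp W\cdot\Rz W=0$ pointwise. The bracket has $\|\cdot\|_\sigma$ norm at most
$\eta N$, so it contributes at most $\eta NX$. Finally,
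$\Rz W=B^\perp-\chi v^\perp$ and $B\cdot B^\perp=0$, whence
\[
|\langle wB,\Rz W\rangle|=|\langle B,\chi wv^\perp\rangle|
\le\|B\|_{1/2}N_{-1/2}(wv)\le\eta N^2.
\]
Altogether $X^2/2\le\eta NX+\eta N^2$, and so $X^2\le C(\eta+\eta^2)N^2$. Since
$\|W\|_{-\sigma}\le X$, the supremum over $\chi$ gives $N^2\le C(\eta+\eta^2)N^2$.
Choosing first $\lambda$ and then $\mu$ small, we conclude that $N=0$. Then
$w^\sharp=0$, and $S_lw=0$ by \eqref{Y} and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
(1) For small $\delta$, Lemma \ref{l7} applies to the solution of Lemma \ref{l6}. If
$F$ is $T$-periodic, then $\theta(\cdot+T)$ is also a bounded solution, so it equals
$\theta$.

(2) The function $z=\theta-G$ is the solution in Lemma \ref{l5}(2) with $b=u$ and
$h=h(u)$. By \eqref{hb} and $\D^0_{p,\infty}<\infty$, the sequence
$a_j=\|\Delta_j\theta\|_{L^\infty(\R;L^p)}$ is bounded. The block $z_j=\Delta_jz$ solves
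\begin{equation}\label{blk}
\partial_tz_j+\Lambda^\alpha z_j+u\cdot\nabla z_j
=\Delta_jf-\Lambda^\alpha\Delta_jG-u\cdot\nabla\Delta_jG+\Cm_j(u,\theta).
\end{equation}
Lemma \ref{l1} and \eqref{c2} give, for $0<\beta<1$,
\begin{equation}\label{boot}
a_j\le Cd_j+C2^{(1-\alpha-\beta)j}\|\theta\|_{\B^\beta_{\infty,\infty}}
\sum_{k\ge j-4}2^{-\beta(k-j)}a_k,
\end{equation}
where
\[
d_j=2^{-\alpha j}\|\Delta_jf\|_{L^\infty(\R;L^p)}
+(1+m2^{(1-\alpha)j})\|\Delta_jG\|_{L^\infty(\R;L^p)}.
\]
Take $\beta=1-\alpha$. If $\delta$ is small in terms of $\alpha$ alone, Lemma
\ref{l4} applies for all $0\le s\le3$ and gives
$\|\theta\|_{\B^s_{p,q}}\le K\D^s_{p,q}$.

If $s>3$, we first obtain $\theta\in\B^3_{p,q}$, and hence
$\theta\in\B^\beta_{\infty,\infty}$ for $\beta=1-\alpha/2$. With this $\beta$,
\eqref{boot} for $j\ge0$ improves $\theta\in\B^{s'}_{p,q}$ to
$\theta\in\B^{\min\{s,s'+\alpha/2\}}_{p,q}$. Finitely many steps reach $s$. Lastly,
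each $z_j$ is Lipschitz in time with values in $L^p$, by \eqref{blk}. If $q<\infty$,
then $\sum_jz_j$ converges in $\dot B^s_{p,q}$ uniformly in time, so $z$ is continuous.

(3) The function $w$ satisfies \eqref{diff} with $v=\Rz^\perp w$. On bounded time
intervals, $J\in L^2_{t,x}+L^{3/2}_{t,x}$ and $w\in L^2_{t,x}\cap L^3_{t,x}$. If
$Q=S_l-S_{-n}$, then $Qw$ is absolutely continuous in $L^2$, and for $0\le s<t$
\begin{equation}\label{en}
\|Qw(t)\|_{\dot H^{-1/2}}^2+2\int_s^t\|Qw\|_{\dot H^{-\sigma}}^2d\tau
=\|Qw(s)\|_{\dot H^{-1/2}}^2+2\int_s^t\!\!\int J\cdot\Rz Q^2w\,dxd\tau.
\end{equation}
Let $n\to\infty$, and then $l\to\infty$. The last integral converges, and the other
terms converge monotonically. Hence \eqref{en} holds for $Q=S_l$ and for $Q=1$;
taking $s=0$ shows that all terms are finite. For $Q=1$ we have
$J\cdot\Rz w=wu\cdot\Rz w$, so Lemma \ref{l3} gives
\begin{equation}\label{mono}
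\|w(t)\|_{\dot H^{-1/2}}^2+\int_s^t\|w\|_{\dot H^{-\sigma}}^2d\tau\le\|w(s)\|_{\dot H^{-1/2}}^2.
\end{equation}

Now let $Q=S_l$ with $l\le0$, and put $\zeta=\Rz S_l^2w$. We allow $C$ to depend on
$\theta$ and $w(0)$. Then
\[
\Big|\int(uw+\theta v)\cdot\zeta\,dx\Big|
\le C\|w\|_{H^{-\sigma}}\|\zeta\|_{H^\sigma}\le C2^{\sigma l}\|w\|_{\dot H^{-\sigma}}^2.
\]
Moreover $wv\cdot\zeta=-w\zeta^\perp\cdot\Rz w$. The field $\zeta^\perp$ is bounded
and divergence free, and $[\zeta]_{1-\alpha}\le C2^{\sigma l}$ by Bernstein's
inequality and \eqref{mono}. So Lemma \ref{l3} gives the same bound for
$\int wv\cdot\zeta\,dx$. From \eqref{en} and \eqref{mono} we get
\[
\sup_{t\ge0}\|S_lw(t)\|_{\dot H^{-1/2}}^2\le\|S_lw(0)\|_{\dot H^{-1/2}}^2+C2^{\sigma l},
\]
which tends to $0$ as $l\to-\infty$. For fixed $l$ we have
$\|(1-S_l)w\|_{\dot H^{-1/2}}\le2^{-\alpha l/2}\|w\|_{\dot H^{-\sigma}}$, and by
\eqref{mono} this tends to $0$ along a sequence of times. Hence the non-increasing
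function $\|w(t)\|_{\dot H^{-1/2}}$ tends to $0$.
\end{proof}

We next prove Theorem \ref{t2}. Let $2/3\le\alpha\le1$ and $A>0$. In this part all
constants are absolute unless we say otherwise. Let $k_n$ be the kernel of
$\Rz^\perp(S_n-S_{-n})$. It is an odd Schwartz function, and
$|k_n(y)|\le C|y|^{-2}$ and $|\nabla k_n(y)|\le C|y|^{-3}$ uniformly in $n$. Let
$F_n$ be a space-time mollification of $F$ by a nonnegative kernel at scale $1/n$.
We consider
\begin{equation}\label{reg}
\partial_t\theta+\Lambda^\alpha\theta-n^{-1}\Delta\theta+b\cdot\nabla\theta=F_n,
\qquad b=k_n*\theta.
\end{equation}

\begin{lemm}\label{l8}
Equation \eqref{reg} has a $T$-periodic classical solution, Lipschitz in $(t,x)$,
with $\|\theta\|_{L^\infty(\R;L^4)}+\|\theta\|_{L^\infty}\le C_1A$.
\end{lemm}
\begin{proof}
For a continuous, bounded, $T$-periodic $\vartheta$, let $U(t,s)$ be the solution
operator of the homogeneous linear equation with drift $b=k_n*\vartheta$. By the
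maximum principle, it is a contraction on every $L^p$. For $g(t)=U(t,s)g_0$, the
energy identity and Nash's inequality give
\[
\frac d{dt}\|g\|_{L^2}^2\le-2\|g\|_{\dot H^{\alpha/2}}^2
\le-c\|g\|_{L^2}^{2+\alpha}\|g_0\|_{L^1}^{-\alpha}.
\]
Thus $\|U(t,s)\|_{L^1\to L^2}\le C(t-s)^{-1/\alpha}$. The adjoint equation has the same
form, so $\|U(t,s)\|_{L^1\to L^\infty}\le C(t-s)^{-2/\alpha}$. By interpolation,
\[
\|U(t,s)F_n(s)\|_{L^4\cap L^\infty}\le CA(1+t-s)^{-3/2},\qquad
\|U(t,s)\|_{L^4\to L^\infty}\le C(t-s)^{-1/(2\alpha)}.
\]
By the first bound, $\Psi(\vartheta)(t)=\int_{-\infty}^tU(t,s)F_n(s)\,ds$ is a
$T$-periodic solution of the linear equation with force $F_n$, and it obeys the
estimate in the lemma for an absolute constant $C_1$. By the second bound, it is
the only solution in $L^\infty(\R;L^4\cap L^\infty)$.

Let $\mathcal K$ be the set of continuous $T$-periodic functions obeying that
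estimate. It is convex and closed under locally uniform convergence. By parabolic
smoothing, $\partial_t\Psi(\vartheta)$ and all spatial derivatives of
$\Psi(\vartheta)$ are continuous and bounded, uniformly in $\vartheta\in\mathcal K$,
with bounds depending on $n$. So $\Psi(\mathcal K)$ is relatively compact. If
$\vartheta_i\to\vartheta$ in $\mathcal K$, the drifts converge locally uniformly, and
the uniqueness above shows that $\Psi(\vartheta_i)\to\Psi(\vartheta)$. The
Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\begin{lemm}\label{l9}
There are absolute constants $c_0,C_2>0$ such that the solution in Lemma \ref{l8}
satisfies $[\theta]_\beta\le C_2A$ whenever $1-\alpha<\beta\le\min\{1/2,2c_0/A\}$.
\end{lemm}
\begin{proof}
Write $\delta_h\theta(t,x)=\theta(t,x+h)-\theta(t,x)$, and for $0<\rho\le1$ put
\[
M(\rho)=\sup_{t,x,h}\frac{\delta_h\theta(t,x)}{(|h|+\rho)^\beta}.
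\]
We have $M(\rho')\le M(\rho)\le(\rho'/\rho)^\beta M(\rho')$ for $\rho<\rho'$, so $M$ is
continuous. Also $M(1)\le2C_1A$.

Suppose that $M=M(\rho)>2C_1A$. Since $\theta$ is periodic, Lipschitz and in
$L^\infty(\R;L^4)$, it tends to $0$ as $|x|\to\infty$, uniformly in $t$. Hence the
supremum is attained at a point $(t,x,h)$ with $h\ne0$ and $|h|+\rho<1$. Put
$\omega(r)=M(r+\rho)^\beta$, $g=\delta_h\theta(t,\cdot)$ and
\[
D=\Lambda^\alpha g(x)=c_\alpha\int\frac{g(x)-g(x-y)}{|y|^{2+\alpha}}\,dy.
\]
The integrand is nonnegative, and $c_\alpha\ge c$. We have $g(x)=\omega(|h|)$,
$|\theta(t,x-y)-\theta(t,x)|\le\omega(|y|)$ for all $y$, and
$\omega(\tau r)\le\tau^{1/2}\omega(r)$ for $\tau\ge1$. Moreover, for every $\phi\in L^1$,
\begin{equation}\label{far}
|\phi*g(x)|\le\int|\phi(y+h)-\phi(y)|\,\omega(|y|)\,dy,
\end{equation}
because $\phi*g(x)=\int(\phi(y+h)-\phi(y))(\theta(t,x-y)-\theta(t,x))\,dy$.

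We first bound $D$ from below. Let $\phi$ be a standard nonnegative mollifier
supported in the ball of radius $L|h|$, where $L\ge1$. By \eqref{far},
$|\phi*g(x)|\le CL^{-1/2}\omega(|h|)\le\omega(|h|)/2$ for a large absolute constant
$L$. On the other hand, $g(x)-\phi*g(x)\le C(L|h|)^\alpha D$. Since $\beta\le\alpha$
and $|h|+\rho<1$, we obtain
\begin{equation}\label{Dlow}
D\ge c|h|^{-\alpha}\omega(|h|)\ge cM.
\end{equation}

Next we estimate $\delta_hb(t,x)=k_n*g(x)$. Using a radial cutoff, split
$k_n=k'+k''$, where $k'$ is supported in $\{|y|\le3|h|\}$ and $k''$ vanishes for
$|y|\le2|h|$. As $k'$ is odd,
\[
|k'*g(x)|\le C\int_{|y|\le3|h|}\frac{g(x)-g(x-y)}{|y|^2}\,dy\le C|h|^\alpha D.
\]
By \eqref{far} and \eqref{Dlow},
\[
|k''*g(x)|\le C|h|\int_{|y|\ge|h|}\frac{\omega(|y|)}{|y|^3}\,dy
\le C\omega(|h|)\le C|h|^\alpha D.
\]

As a function of $(t,x,h)$, the increment $\delta_h\theta$ satisfies
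\[
(\partial_t+b\cdot\nabla_x+\delta_hb\cdot\nabla_h+\Lambda_x^\alpha-n^{-1}\Delta_x)
\delta_h\theta=\delta_hF_n.
\]
At the maximum point, its first derivatives in $t$ and $x$ vanish,
$\Delta_x\delta_h\theta\le0$, and $|\nabla_h\delta_h\theta|=\omega'(|h|)$. Since
$\alpha+\beta>1$, we get
\[
D\le2A+C_3\beta M(|h|+\rho)^{\beta-1}|h|^\alpha D\le2A+C_3\beta MD.
\]
If $C_3\beta M\le1/2$, this and \eqref{Dlow} give $M\le4A/c$. Put
$C_2=\max\{2C_1,4/c\}$ and $c_0=(8C_2C_3)^{-1}$. We have shown that $M(\rho)$ takes no
value in $(C_2A,2C_2A]$. By continuity, $M(\rho)\le C_2A$ for all $\rho$, and we let
$\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The exponent $\beta=\min\{1/2,2c_0/A\}$ exceeds $1-\alpha$. By Lemmas \ref{l8} and
\ref{l9}, the solutions $\theta_n$ of \eqref{reg} are bounded in
$L^\infty(\R;L^4\cap C^\beta)$. Hence
\[
\|\Delta_j\theta_n\|_{L^\infty}\le CA\min\{2^{j/2},2^{-\beta j}\}.
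\]
This sequence is summable, so the drifts $k_n*\theta_n$ are uniformly bounded. By
\eqref{reg}, $\partial_t\Delta_j\theta_n$ is then bounded for each $j$, uniformly in
$n$. The Arzel\`a--Ascoli theorem gives a subsequence along which
$\theta_n\to\theta$ and $k_n*\theta_n\to\Rz^\perp\theta$ locally uniformly, with
$\theta\in\B^0_{\infty,1}$. The limit is the required solution.

Inequality \eqref{boot} uses only Lemma \ref{l1} and \eqref{c2}, so it holds for
$\alpha\le1$ with $f=F$, $G=0$ and $p=\infty$. If all spatial derivatives of $F$ are
bounded, each application gains $\alpha+\beta-1>0$ derivatives. This proves the last
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(1) Let
\[
F(x)=\sum_{j\le-1}|j|^{-1}2^{\alpha j}(\Lambda^\alpha\varphi_0)(2^jx).
\]
The $j$th term has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+1}\}$ and $L^r$ norm
$C|j|^{-1}2^{(\alpha-2/r)j}$. So $F$ lies in the stated spaces. Suppose that $\theta$
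is a bounded solution with force $cF$. For $k<0$, apply
$\Lambda^{-\alpha}(S_0-S_k)$ to the equation, average over $0<t<\tau$, and let
$\tau\to\infty$. The time derivative drops out, and we get
\[
|c|\,\|\Lambda^{-\alpha}(S_0-S_k)F\|_{L^\infty}
\le C\|\theta\|_{L^\infty}+C\sum_{j\le0}2^{(1-\alpha)j}\|u\theta\|_{L^\infty}.
\]
The right side is finite and independent of $k$. But all the symbols involved are
nonnegative, so
\[
\Lambda^{-\alpha}(S_0-S_k)F(0)\ge\varphi_0(0)\sum_{j=k+2}^{-1}|j|^{-1}\to\infty
\qquad(k\to-\infty).
\]
Hence $c=0$.

(2) Let $\Theta=a\cos x_2$ with $a>0$. The stationary equation linearized at $\Theta$ is
\begin{equation}\label{kol}
\Lambda^\alpha w+a\sin x_2\,\partial_1(1-\Lambda^{-1})w=0.
\end{equation}
Put $\lambda_n=(n^2+1/4)^{1/2}$, and look for a solution
$w=\sum_{n\in\mathbb Z}(1-\lambda_n^{-1})^{-1}d_ne^{i(x_1/2+nx_2)}$. Then \eqref{kol} reads
\[
e_nd_n+d_{n-1}-d_{n+1}=0,\qquad e_n=\frac{4\lambda_n^\alpha}{a(1-\lambda_n^{-1})}.
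\]
Here $e_0=-2^{2-\alpha}/a$ and $e_n=e_{-n}>0$ for $n\ne0$. Also $e_n\to\infty$, locally
uniformly in $a$. So the continued fractions $r_n=1/(e_n+r_{n+1})$, $n\ge1$, converge
and are continuous in $a$, and $0<r_n\le1/e_n$. Set $d_0=1$,
$d_n=(-1)^nr_1\cdots r_n$ and $d_{-n}=(-1)^nd_n$ for $n\ge1$. This sequence decays
faster than exponentially and satisfies the recurrence for $n\ne0$. For $n=0$ the
recurrence becomes $ar_1=2^{1-\alpha}$. Now $ar_1\le a/e_1\to0$ as $a\to0$, while
\[
ar_1\ge\frac{ae_2}{1+e_1e_2}\to\frac{4\lambda_2^\alpha}{1-\lambda_2^{-1}}>4
\qquad(a\to\infty).
\]
Hence some $a$ satisfies the condition. Taking the real part, we obtain a smooth,
spatially periodic solution $w\ne0$ of \eqref{kol} with zero mean.

Since $\Rz^\perp\Theta\cdot\nabla\Theta=0$, both $\Theta+w$ and $\Theta-w$ solve
\eqref{QG} with $F=\Lambda^\alpha\Theta+\Rz^\perp w\cdot\nabla w$. These three
functions are smooth and periodic with zero mean, so they lie in
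$\dot B^{s'}_{\infty,1}$ for every $s'\in\R$. For dyadic $\lambda$, the scaling
\eqref{scal} multiplies each of the norms in the statement by
$\lambda^{s+2\alpha-1}$. This factor can be made arbitrarily small when
$s\ne1-2\alpha$.
\end{proof}

\end{document}
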